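\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\newcommand{\D}{\mathbf D}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cT}{\mathcal T}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{Extremal independence: cluster corrections\\ and relative error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isaev, Rodionov, Zhang and Zhukovskii bounded the difference between the probability that none of a finite set of weakly dependent events occurs and its value for independent events. They asked for extensions based on clusters of strongly dependent events. We give such extensions of every order $k$, with additive and with relative error. Apart from a mixing term, the error is controlled by the terms of order $k+1$ alone, and neither monotonicity nor convergence of the series is required. We also prove a relative form of their upper bound with no restriction on the neighbourhoods in the graph of dependencies. In particular, Janson's inequality $\Pr(\text{no event occurs})\le e^{-\mu+C\Delta}$ holds for every dependency graph with an absolute constant $C$, while it can fail for $C=1$.
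\end{abstract}

\section{Introduction}

A basic principle of extreme value theory is that the maximum of weakly dependent random variables behaves like the maximum of independent ones; see, for example, Leadbetter~\cite{Lead}. A sequence of random vectors $(X_1,\dots,X_d)$, where $d=d(n)$, has the \emph{extremal independence property} if, for every fixed $x$,
\begin{equation}\label{ei}
\Pr\Big(\max_{i\in[d]}X_i\le x\Big)-\prod_{i\in[d]}\Pr(X_i\le x)\to0\qquad\text{as }n\to\infty .
\end{equation}
With $A_i=\{X_i>x\}$, this becomes a question about the probability that none of the events $A_1,\dots,A_d$ occurs.

Isaev, Rodionov, Zhang and Zhukovskii~\cite[Theorem 2.1]{IRZZ} proved a general estimate for this probability. Strong dependencies are recorded by a graph, and the others are measured by a mixing coefficient. Their estimate has two limitations. It is useful only if adjacent events rarely occur together. Also, its error is additive, so it says little in the lower tail of the maximum, where both terms of \eqref{ei} are small. In view of the cumulant formulas known for binomial random subsets~\cite{MNPS,SW,Zhang}, they asked for extensions of their theorem that rely on clusters of strongly dependent events~\cite[Section 2]{IRZZ}.

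In this paper we answer this question and address both limitations. We expand the probability of non-occurrence to an arbitrary order, first with additive error and then with relative error. The first order of the additive expansion gives the theorem of~\cite{IRZZ}. A relative lower bound needs a local assumption, as in the Lov\'asz Local Lemma, but we show that the upper bound needs none. At first order, this removes the neighbourhood parameter from Suen's inequality~\cite{Suen,J98}.

The results are stated in Section~\ref{S:results}. They are compared with earlier work in Section~\ref{S:related}, and examples in Section~\ref{S:examples} show what cannot be improved. The expansions are proved in Section~\ref{S:expansion} and the Janson-type bound in Section~\ref{S:upper}. Section~\ref{S:appl} gives an application to random hypergraphs.

\section{Corrections to extremal independence}\label{S:results}

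Let $(A_i)_{i\in[d]}$ be events with $p_i:=\Pr(A_i)>0$. Let $\D$ be any graph on $[d]$, and let $D_i$ be the closed neighbourhood of $i$. For $S\subseteq[d]$, put
\[
A_S=\bigcap_{i\in S}A_i,\qquad p_S=\Pr(A_S),\qquad N_S=\bigcap_{i\in S}\overline{A_i},\qquad D_S=\bigcup_{i\in S}D_i .
\]
We write $N=N_{[d]}$, $p_{ij}=p_{\{i,j\}}$ and
\[
\mu=\sum_{i}p_i,\qquad \Delta=\sum_{\{i,j\}\in E(\D)}p_{ij},\qquad \delta=\max_i\sum_{j\in D_i}p_j .
\]
We call $\D$ a \emph{dependency graph} if any two disjoint sets of vertices with no edges between them index independent families of events. This is not assumed unless stated.

The theorem of~\cite{IRZZ} reads
\begin{equation}\label{source}
\Big|\Pr(N)-\prod_i(1-p_i)\Big|\le\Big(1-\prod_i(1-p_i)\Big)\varphi+\max\Big\{\sum_i\pi_i\Pr(A_i\cap E_i),\ \sum_i\pi_ip_i\Pr(E_i)\Big\},
\end{equation}
where $E_i=\bigcup_{j\in[i-1]\cap D_i}A_j$, $\pi_i=\prod_{l>i}(1-p_l)$ and $\varphi=\max_i|\Pr(N_{[i-1]\sm D_i}\mid A_i)-\Pr(N_{[i-1]\sm D_i})|$. Only the sets $[i-1]\cap D_i$ appear here, so the directed graphs allowed in~\cite{IRZZ} add no generality.

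A \emph{cluster} is a non-empty set of vertices inducing a connected subgraph of $\D$. Define the mixing coefficients $\varphi_k$ and $\psi_k$ as the least numbers such that
\[
|\Pr(N_S\mid A_T)-\Pr(N_S)|\le\varphi_k,\qquad |\Pr(N_S\mid A_T)-\Pr(N_S)|\le\psi_k\Pr(N_S)
\]
for all clusters $T$ with $|T|\le k$ and $p_T>0$, and all $S\subseteq[d]\sm D_T$. Both vanish for a dependency graph.

To describe the corrections, take an indeterminate $x_T$ for each cluster $T$. For $R\subseteq[d]$, let $m(R)$ be the product of $x_T$ over the components $T$ of $\D[R]$. Define polynomials $H_{i,j}$ and $K_j$ in these indeterminates by the formal identities
\[
Z_i(z)=\sum_{R\subseteq[i]}(-z)^{|R|}m(R),\qquad
\frac{Z_i(z)}{Z_{i-1}(z)}=1+\sum_{j\ge1}H_{i,j}z^j,\qquad
\log Z_d(z)=\sum_{j\ge1}K_jz^j .
\]
For a polynomial $g$, write $g=g^+-g^-$, where $g^+$ and $g^-$ have non-negative coefficients and no common monomial, and put $\|g\|=g^++g^-$. In all estimates, these polynomials are then evaluated at $x_T=p_T$. For example,
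\begin{gather*}
H_{i,1}=-p_i,\qquad H_{i,2}=\sum_{j\in[i-1]\cap D_i}(p_{ij}-p_ip_j),\\
K_1=-\mu,\qquad K_2^+=\Delta,\qquad K_2^-=\sum_{\{i,j\}\in E(\D)}p_ip_j+\frac12\sum_ip_i^2 .
\end{gather*}
In general, $K_j$ is the $j$-th term of the cluster expansion, and it involves only clusters of size at most $j$. For a dependency graph, $(-1)^jj!K_j$ is the $j$-th factorial cumulant of the number of events that occur.

Our first result extends \eqref{source} to all orders. Like \eqref{source}, it has no hypotheses.

\begin{theorem}\label{T:add}
Let $k\ge1$. Let $q_i$ be the point of $[0,1]$ nearest to $1+H_{i,1}+\dots+H_{i,k}$, and put $\pi_i=\prod_{l>i}q_l$. Then
\[
-\sum_i\pi_i\Big(H^-_{i,k+1}+\varphi_k\sum_{j\le k}\|H_{i,j}\|\Big)\le\Pr(N)-\prod_iq_i\le\sum_i\pi_i\Big(H^+_{i,k+1}+\varphi_k\sum_{j\le k}\|H_{i,j}\|\Big).
\]
\end{theorem}

The proof gives a slightly sharper form, whose case $k=1$ is exactly \eqref{source}; see Remark~\ref{R:union}. The same expansion decides whether \eqref{ei} holds when exceedances do cluster.

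\begin{corollary}\label{C:ei}
Fix $x$ and $k$, and let $A_i=\{X_i>x\}$. Suppose that, for some graph $\D=\D(n,x)$,
\[
\varphi_k=o(1),\qquad\|K_{k+1}\|=o(1),\qquad\|K_1\|+\dots+\|K_k\|=O(1).
\]
Then $\Pr(\max_iX_i\le x)=\exp(K_1+\dots+K_k)+o(1)$. Moreover, \eqref{ei} holds at $x$ if and only if $K_2+\dots+K_k=o(1)$.
\end{corollary}

The next theorem gives a relative error, so it remains useful when $\mu\to\infty$.

\begin{theorem}\label{T:rel}
Let $k\ge1$ and $M_k=\psi_k(\|K_1\|+\dots+\|K_k\|)$.
\begin{itemize}
\item[(a)] Suppose that $\rho>0$ satisfies $\Pr(N_S)\ge\rho\Pr(N_{S\sm D_T})$ for all $S\subseteq[d]$ and all clusters $T$ with $|T|\le k+1$. Then
\[
-\frac{(1+\psi_{k+1})K^-_{k+1}+M_k}{\rho}\le\log\Pr(N)-\sum_{j=1}^kK_j\le\frac{(1+\psi_{k+1})K^+_{k+1}+M_k}{\rho}.
\]
\item[(b)] If $(1+\psi_1)\delta\le\frac14$, one may take $\rho=(1-2(1+\psi_1)\delta)^{k+1}$. If the events are increasing in a product space, one may take for $\rho$ the minimum of $\Pr(N_{D_T})$ over these clusters $T$, provided it is positive.
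\item[(c)] If $\psi_{k+1}\le1$, then, with no assumption on $\rho$ or $\delta$,
\[
\log\Pr(N)\le\sum_{j=1}^kK_j+C_k\big(\|K_{k+1}\|+M_k\big),
\]
where $C_k$ depends only on $k$.
\end{itemize}
\end{theorem}

For $k=1$, the error in (c) contains the products $p_ip_j$, whereas the upper bound behind \eqref{source} involves only joint occurrences of adjacent events \cite[Lemma 3.1]{IRZZ}. Our last theorem is its relative counterpart.

\begin{theorem}\label{T:jan}
There is an absolute constant $C$ with the following property. Let $\psi\in[0,1)$ and suppose that
\begin{itemize}
\item[(U1)] $\Pr(A_i\cap N_S)\ge(1-\psi)p_i\Pr(N_S)$ whenever $S\cap D_i=\varnothing$;
\item[(U2)] $\Pr(A_i\cap A_j\cap N_S)\le2p_{ij}\Pr(N_S)$ whenever $\{i,j\}\in E(\D)$ and $S\cap(D_i\cup D_j)=\varnothing$;
\item[(U3)] $\sum_{j\notin D_i}(\Pr(A_j\mid A_i)-p_j)_+\le1$ for all $i$.
\end{itemize}
Put $\lambda_i=\min\{1,-\log(1-(1-\psi)p_i)\}$. Then
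\[
\Pr(N)\le\exp\Big(-\sum_i\lambda_i+C\Delta\Big)\le\exp\big(-(1-\psi)\mu+C\Delta\big).
\]
In particular, $\Pr(N)\le e^{-\mu+C\Delta}$ for every dependency graph. If in addition $\max_ip_i\le1-1/e$, then $\Pr(N)\le e^{C\Delta}\prod_i(1-p_i)$.
\end{theorem}

\begin{corollary}\label{C:tail}
Under (U1)--(U3), the number $X$ of events that occur satisfies, for all $a\ge0$,
\[
\Pr\big(X\le(1-\psi)\mu-a\big)\le\exp\Big(-\frac{a^2}{2(\mu+2C\Delta)}\Big).
\]
\end{corollary}

Conditions (U2) and (U3) only ask certain quantities to be bounded, not small. If $\psi=0$, then (U3) follows from (U1) with $S=\{j\}$. We do not know whether (U3) is needed when $\psi>0$. We have also not determined the best $C$: it exceeds $1$, and our proof gives a very large value.

\subsection{Related results}\label{S:related}

The bound \eqref{source} and the Stein--Chen bound of Arratia, Goldstein and Gordon~\cite{AGG} are additive and of first order. The closest result of higher order is due to Mousset, Noever, Panagiotou and Samotij~\cite{MNPS}. They treat events of the form ``a binomial random subset contains a given set''. Let $\kappa_j$, $\sigma_j$ and $\tau_j$ be the sums, over clusters $T$ of size $j$, of the joint cumulant of the indicators, of $p_T$, and of $p_T\max_{i\in T}p_i$, respectively. Assuming $\Pr(N_{D_T})\ge\eps$ whenever $|T|\le k+1$, they prove
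\[
\Big|\log\Pr(N)-\sum_{j\le k}(-1)^j\kappa_j\Big|\le L\Big(\sum_{j\le L}\tau_j+\sum_{k<j\le L}\sigma_j\Big)\qquad\text{for some }L=L(k,\eps).
\]
In their setting $p_Tp_{T'}\le p_{T\cup T'}$, and $p_Tp_{T'}\le p_ip_{T\cup T'}$ if $i\in T\cap T'$. The monomials of $K_j$ with pairwise disjoint clusters add up to $(-1)^j\kappa_j$. Hence
\[
K_j=(-1)^j\kappa_j+O_k(\tau_1+\dots+\tau_k)\quad(j\le k),\qquad\|K_{k+1}\|=O_k(\sigma_{k+1}+\tau_1+\dots+\tau_k),
\]
so Theorem~\ref{T:rel} implies their bound. It also allows arbitrary events and weak dependence, has explicit constants, and has no error term $\tau_1=\sum p_i^2$ when $k\ge2$.

Zhang~\cite{Zhang} used the cluster expansion in this context (see also~\cite{thesis}) and asked whether the FKG inequality is necessary to justify its truncation. Theorem~\ref{T:rel} shows that small $\delta$ suffices. Barvinok~\cite{Bar} approximates $\Pr(N)$ in product spaces using the complex zeros of $Z_d$, under much stronger bounds on the $p_i$. For binomial subsets in the critical regime, which we do not address, see~\cite{JPPS}. The recursion in Section~\ref{S:expansion} is a version of the Kirkwood--Salsburg equations for polymer systems~\cite{GK}, with covariance terms added. The idea of stopping such a recursion to bound a remainder goes back at least to Penrose~\cite{Pen}.

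Janson's inequalities~\cite{JLR,J90} give $\Pr(N)\le e^{-\mu+\Delta}$, and Corollary~\ref{C:tail} with $\psi=0$ and $C=1$, for binomial subsets. Riordan and Warnke~\cite{RW} extended them to all increasing events. For general dependency graphs, the standard substitutes are Suen's inequality~\cite{Suen} and its versions by Janson~\cite[Theorems 2 and 3]{J98}:
\[
\Pr(N)\le\exp\big(-\mu+\Delta e^{2\delta}\big),\qquad\Pr(N)\le\exp\Big(-\min\Big\{\frac{\mu^2}{8\Delta},\frac{\mu}{6\delta},\frac\mu2\Big\}\Big).
\]
Theorem~\ref{T:jan} and Corollary~\ref{C:tail} remove $\delta$ from both, at the cost of absolute constants. To our knowledge, this is new even without weak dependence.

\subsection{Sharpness}\label{S:examples}

\begin{itemize}
\item[(1)] \textbf{The error terms in the expansions are attained.} Take $d\ge2$ disjoint events of probability $p$ and the complete graph, and let $p\to0$ with $d,k$ fixed. Then $K_j=-K_j^-=-(dp)^j/j$ and $H_{i,j}=-H_{i,j}^-=-p((i-1)p)^{j-1}$. We may take $\rho=1-dp$. The lower bounds in Theorems~\ref{T:add} and~\ref{T:rel}(a) are then asymptotic equalities, for every $k$.

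\item[(2)] \textbf{Theorem~\ref{T:jan} is false with $C=1$.} Take two triples, each consisting of independent events of probability $0.1$. Let $Y$ and $Y'$ count the occurrences in them. The complete bipartite graph $K_{3,3}$ is a dependency graph for every coupling of the triples. Since $\Pr(Y=0)=0.729$ and $\Pr(Y\ge2)=0.028$, we can arrange that
\[
\{Y=1\}=\{Y'=1\},\qquad\{Y\ge2\}\subseteq\{Y'=0\},\qquad\{Y'\ge2\}\subseteq\{Y=0\}.
\]
Then $\mu=0.6$ and $\Delta=\E[YY']=0.243$, but $\Pr(N)=0.701>0.7>e^{-0.357}$.

\item[(3)] \textbf{Mixing for single events gives no relative bound.} Let $\D$ be a matching with $n$ edges, and let all events have probability $p=n^{-2/3}$. With probability $1/n$, make the two events of every edge coincide. Otherwise, make them disjoint. Given this choice, let different edges be independent. Each event is independent of the family of its non-neighbours, so $\varphi=\psi_1=0$, and (U1) and (U3) hold with $\psi=0$. Also $\delta=o(1)$ and $\|K_2\|=o(1)$. However, $e^{\mu}\Pr(N)\ge e^{2np}(1-p)^n/n\to\infty$. Thus (U2) cannot be omitted, and neither can $\psi_{k+1}$ in Theorem~\ref{T:rel}.

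\item[(4)] \textbf{A relative lower bound needs a local assumption.} Take $n$ independent events of probability $n^{-2/3}$, together with the event that none of them occurs. The star is a dependency graph. Its centre has probability at most $\exp(-n^{1/3})$, so $\|K_{k+1}\|=o(1)$ for every fixed $k\ge1$. Yet $\Pr(N)=0$.
\end{itemize}

\section{Expansions for the probability of non-occurrence}\label{S:expansion}

Let $I_j$ be the indicator of $A_j$ and $I_T=\prod_{j\in T}I_j$. For $z\in[0,1]$, put $W_S=\prod_{j\in S}(1-zI_j)$. Let $\xi\subseteq[d]$ contain each index with probability $z$, independently of everything else. Then $W_S$ is the average over $\xi$ of the indicator of $N_{S\cap\xi}$. Consequently, the inequalities defining $\varphi_k$, $\psi_k$ and $\rho$ remain true when the indicator of $N_S$ is replaced by $W_S$.

\subsection{An exact identity}

Fix $G\subseteq[d]$. A \emph{state} is a pair $(T,U)$, where $T$ is a cluster and $T\cap G\subseteq U\subseteq G$. For a state, define
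\[
Q(T,U)=\E[I_TW_{G\sm U}],\qquad U^*=U\cup(D_T\cap G),\qquad U^*_j=\{l\in U^*:l\ge j\}.
\]
Restoring the missing factors one at a time, in increasing order, gives
\begin{equation}\label{tele}
W_{G\sm U^*}-W_{G\sm U}=z\sum_{j\in U^*\sm U}I_jW_{G\sm(U\cup U^*_j)},\qquad
W_{G\sm U^*}-W_G=z\sum_{j\in U^*}I_jW_{G\sm U^*_j}.
\end{equation}
Multiply the first identity by $I_T$ and the second by $p_T$, and take expectations. We obtain
\begin{equation}\label{rec}
Q(T,U)=p_T\E W_G+\Cov(I_T,W_{G\sm U^*})-z\sum_{j\in U^*\sm U}Q(T\cup\{j\},U\cup U_j^*)+zp_T\sum_{j\in U^*}Q(\{j\},U_j^*).
\end{equation}
All pairs on the right are states. We call them the children of $(T,U)$ of the first and second kind, respectively.

Starting from the root $(\{i\},\{i\}\cap G)$, this defines a tree. A node $v$ has a state $(T_v,U_v)$ and a level $\ell(v)$, with the root at level $1$. Set $c_v=1$ at the root. For a child $u$ of $v$, set $c_u=-c_v$ if it is of the first kind, and $c_u=c_vx_{T_v}$ if it is of the second kind. Put
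\[
w_v=c_vx_{T_v},\qquad Q_v=Q(T_v,U_v),\qquad\Gamma_v=\Cov(I_{T_v},W_{G\sm U_v^*}).
\]
Iterating \eqref{rec}, and evaluating at $x_T=p_T$, we get
\begin{equation}\label{exact}
\E[I_iW_{G\sm\{i\}}]=\E W_G\sum_{\ell(v)\le k}z^{\ell(v)-1}w_v+\sum_{\ell(v)\le k}z^{\ell(v)-1}c_v\Gamma_v+z^k\sum_{\ell(v)=k+1}c_vQ_v .
\end{equation}

\begin{lemma}\label{L:tree}
The following hold.
\begin{itemize}
\item[(i)] For $G=[i-1]$ and the tree rooted at $i$, we have $\sum_{\ell(v)=j}w_v=-H_{i,j}$.
\item[(ii)] For $G=[d]$, summing over the trees rooted at all $i\in[d]$, we have $\sum_{\ell(v)=j}w_v=-jK_j$.
\item[(iii)] No monomial occurs with both signs in these sums.
\item[(iv)] For each node $v$, there is a cluster $R$ with $|R|\le\ell(v)$ and $U_v^*\subseteq D_R$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $I_1,\dots,I_d$ as indeterminates, and define a linear functional on multilinear polynomials by $\mathcal E I_R=m(R)$. Then $\mathcal EW_{[i]}=Z_i$, and $\mathcal E[I_TW_S]=x_T\,\mathcal EW_S$ for every cluster $T$ and every $S$ disjoint from $D_T$. Since \eqref{tele} consists of polynomial identities, \eqref{exact} holds for $\mathcal E$ without the covariance terms. As $k$ is arbitrary, we have the identity of formal power series
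\[
\mathcal E[I_iW_{G\sm\{i\}}]\big/\mathcal EW_G=\sum_vz^{\ell(v)-1}w_v .
\]
Now (i) follows from $Z_i=Z_{i-1}-z\,\mathcal E[I_iW_{[i-1]}]$, and (ii) follows from $Z_d'=-\sum_i\mathcal E[I_iW_{[d]\sm\{i\}}]$.

By induction on the level, $w_v=(-1)^{\ell(v)-r}x_{T_1}\cdots x_{T_r}$ with $|T_1|+\dots+|T_r|=\ell(v)$. The sign is thus determined by the monomial, which proves (iii).

For (iv), let $R$ be the union of the sets $T_u$ along the path from the root to $v$. Passing to a child adds to $R$ at most one vertex, and this vertex lies in $U_v^*\subseteq D_R$. The claim follows by induction.
\end{proof}

Since $|T_v|\le\ell(v)$ and $G\sm U_v^*$ is disjoint from $D_{T_v}$, we have
\begin{equation}\label{addbd}
|\Gamma_v|\le\varphi_kp_{T_v}\quad\text{if }\ell(v)\le k,\qquad\text{and}\qquad0\le Q_v\le p_{T_v}\quad\text{for all }v.
\end{equation}

\subsection{Additive error}

\begin{proof}[Proof of Theorem~\ref{T:add}]
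Take $z=1$ and $G=[i-1]$. The left side of \eqref{exact} is $\Pr(N_{[i-1]})-\Pr(N_{[i]})$. Let $\tilde q_i=1+\sum_{j\le k}H_{i,j}$ and $e_i^\pm=H_{i,k+1}^\pm+\varphi_k\sum_{j\le k}\|H_{i,j}\|$. By Lemma~\ref{L:tree}(i),(iii) and \eqref{addbd},
\[
-e_i^-\le\Pr(N_{[i]})-\tilde q_i\Pr(N_{[i-1]})\le e_i^+ .
\]
Since $0\le\Pr(N_{[i]})\le\Pr(N_{[i-1]})$, replacing $\tilde q_i$ by $q_i$ can only move the middle expression towards zero, without crossing it. It remains to use
\[
\Pr(N)-\prod_iq_i=\sum_i\pi_i\big(\Pr(N_{[i]})-q_i\Pr(N_{[i-1]})\big).\qedhere
\]
\end{proof}

\begin{remark}\label{R:union}
The proof needs mixing only for the pairs $(T_v,G\sm U_v^*)$ with $\ell(v)\le k$. Moreover, the nodes of level $k+1$ can be grouped by their parent $v$. By \eqref{tele} with $z=1$, the sums of $Q_u$ over the children of the first and second kind are at most
\[
\Pr\Big(A_{T_v}\cap\bigcup_{j\in U_v^*\sm U_v}A_j\Big)\qquad\text{and}\qquad\Pr\Big(\bigcup_{j\in U_v^*}A_j\Big),
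\]
respectively. For $k=1$ the only parent is the root, and $\sum_i\pi_ip_i=1-\prod_i(1-p_i)$. This gives exactly \eqref{source}.
\end{remark}

For the remaining proofs in this section, take $G=[d]$ and put $f(z)=\E W_{[d]}$ and $K(z)=\sum_{j\le k}K_jz^j$. Then $f(0)=1$ and $f(1)=\Pr(N)$. Summing \eqref{exact} over $i$ and using Lemma~\ref{L:tree}(ii) gives
\begin{equation}\label{ode}
f'(z)-K'(z)f(z)=-\sum_{\ell(v)\le k}z^{\ell(v)-1}c_v\Gamma_v-z^k\sum_{\ell(v)=k+1}c_vQ_v .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C:ei}]
By \eqref{addbd} and Lemma~\ref{L:tree}, the right side of \eqref{ode} is at most $\varphi_k\sum_{j\le k}j\|K_j\|+(k+1)\|K_{k+1}\|=o(1)$ in absolute value. As $K$ is bounded on $[0,1]$, we get $(fe^{-K})'=o(1)$ uniformly, and the first claim follows. Next, $\|K_{k+1}\|\ge\sum_ip_i^{k+1}/(k+1)$, so $\max_ip_i=o(1)$. Since $\mu=O(1)$, we have $\prod_i(1-p_i)=e^{K_1}+o(1)$, which gives the second claim.
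\end{proof}

\subsection{Relative error}

\begin{proof}[Proof of Theorem~\ref{T:rel}]
(a) Removing events one at a time shows that $f(z)\ge\Pr(N)\ge\rho^d>0$. If $\ell(v)\le k+1$, Lemma~\ref{L:tree}(iv) gives $\E W_{G\sm U_v^*}\le\E W_{G\sm D_R}\le f(z)/\rho$. Therefore
\begin{align*}
|\Gamma_v|&\le\psi_kp_{T_v}f(z)/\rho&&\text{if }\ell(v)\le k,\\
0\le Q_v\le\E[I_{T_v}W_{G\sm U_v^*}]&\le(1+\psi_{k+1})p_{T_v}f(z)/\rho&&\text{if }\ell(v)=k+1.
\end{align*}
By \eqref{ode} and Lemma~\ref{L:tree}(ii),(iii), for either choice of sign,
\[
\pm(\log f-K)'(z)\le\frac1\rho\Big(\psi_k\sum_{j\le k}jz^{j-1}\|K_j\|+(1+\psi_{k+1})(k+1)z^kK^\pm_{k+1}\Big).
\]
Integrate over $[0,1]$.

(b) The second statement is Harris' inequality. The first follows from the usual proof of the lopsided Local Lemma~\cite{ES}, which we recall. Put $y_i=2(1+\psi_1)p_i$, so that $\sum_{j\in D_i}y_j\le2(1+\psi_1)\delta\le\frac12$. We show by induction on $|S|$ that $\Pr(N_S)\ge(1-y_i)\Pr(N_{S\sm\{i\}})$ for $i\in S$. The induction hypothesis gives $\Pr(N_{S\sm\{i\}})\ge\frac12\Pr(N_{S\sm D_i})$, so
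\[
\Pr(N_{S\sm\{i\}})-\Pr(N_S)\le\Pr(A_i\cap N_{S\sm D_i})\le\tfrac12y_i\Pr(N_{S\sm D_i})\le y_i\Pr(N_{S\sm\{i\}}).
\]
It follows that $\Pr(N_S)\ge(1-2(1+\psi_1)\delta)\Pr(N_{S\sm D_i})$ for all $S$ and $i$. Apply this for each $i\in T$ in turn.

(c) Let $V=\{i:\sum_{j\in D_i}p_j\le\frac18\}$. We have $\Pr(N)\le\Pr(N_V)$, and (a) applies to the events indexed by $V$ with $\rho=2^{-k-1}$. Their polynomials $K_j$ are obtained from the original ones by discarding the monomials that involve a vertex outside $V$. It suffices to show that the discarded monomials of $K_1,\dots,K_k$ have total value $O_k(\|K_{k+1}\|)$.

We use the following consequence of Mayer's formula for the logarithm of an independence polynomial (see~\cite[Section 2]{SS}). A monomial $x_{T_1}\cdots x_{T_r}$ with $\sum_a|T_a|=j$ occurs in $K_j$ if and only if $\bigcup_aT_a$ is a cluster. The absolute value of its coefficient then lies between two positive constants depending only on $j$.

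Let $g$ be a monomial of $K_j$, $j\le k$, that involves $v\notin V$. For any $i_1,\dots,i_{k+1-j}\in D_v$, the monomial $g\,x_{\{i_1\}}\cdots x_{\{i_{k+1-j}\}}$ occurs in $K_{k+1}$. Summed over these choices, its value is at least $8^{-k}$ times that of $g$. Each monomial of $K_{k+1}$ arises in $O_k(1)$ ways, and the claim follows.
\end{proof}

\section{Upper bound for arbitrary neighbourhoods}\label{S:upper}

We now prove Theorem~\ref{T:jan}. The factor $e^{2\delta}$ in Suen's inequality comes from events with heavy neighbourhoods. These cannot simply be deleted, since their total probability may be much larger than $\Delta$. However, if such an event rarely occurs with its neighbours, then conditioning on their absence makes it much more likely. We can therefore thin it, by enough to cancel the exponential factor, and still recover its contribution to $\mu$.

Put $a_i=1-e^{-\lambda_i}$. Since $0<\lambda_i\le1$, we have
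\begin{equation}\label{lam}
\lambda_i/2\le a_i\le(1-\psi)p_i\le\lambda_i .
\end{equation}
Write $\lambda(S)=\sum_{i\in S}\lambda_i$, and let $\Delta(S)$ be the sum of $p_{ij}$ over the edges inside $S$. Put $\Delta_i(S)=\sum_{l\in(S\cap D_i)\sm\{i\}}p_{il}$ and $\Delta_i=\Delta_i([d])$, so that $\sum_i\Delta_i=2\Delta$. Fix the constants
\[
B=e^{1485},\qquad\eta=\frac1{4B^3},\qquad C_0=6B^2 .
\]

\subsection{Selecting the events}

Let $V=\{i:\Delta_i\le p_i\}$. By \eqref{lam},
\begin{equation}\label{del}
\lambda([d]\sm V)\le2\sum_{i\notin V}p_i\le4\Delta .
\end{equation}
From now on, all neighbourhoods are taken inside $V$. Equip $\mathbb R^V$ with the inner product $\langle y,y'\rangle=\sum_i\lambda_iy_iy_i'$, and define the self-adjoint operator $(\cT y)_i=\sum_{j\in D_i}\lambda_jy_j$.

\begin{lemma}\label{L:norm}
The operator norm of $\cT$ is at most $6$.
\end{lemma}

\begin{proof}
Let $m_{ij}=p_{ij}$ for $j\in D_i$, where $p_{ii}=p_i$, and let $m_{ij}=(p_{ij}-p_ip_j)_+$ otherwise. This matrix is symmetric and non-negative. By (U3) and the definition of $V$, its $i$-th row sum is at most $3p_i$. For $u\ge0$, the variance of $\sum_{i\in V}u_iI_i$ is non-negative, so
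\[
\sum_i\sum_{j\in D_i}u_iu_jp_ip_j\le\sum_{i,j}m_{ij}u_iu_j\le3\sum_ip_iu_i^2 .
\]
Taking $u_i=\lambda_i|y_i|/p_i$ and using $\lambda_i\le2p_i$, we get $|\langle y,\cT y\rangle|\le6\langle y,y\rangle$.
\end{proof}

Split $V$ into the light vertices $L=\{i:\lambda(D_i)\le27\}$ and the rest, $R=V\sm L$. Let $b=\cT\mathbf 1_R$, that is, $b_i=\lambda(D_i\cap R)$. Define
\[
J=\Big\{j\in R:\ b_j\le24,\quad(\cT b)_j\le144,\quad\sum_{u\in D_j\cap L}\Delta_u\le\eta\Big\}.
\]
By Lemma~\ref{L:norm}, $\sum_{j\in R}\lambda_jb_j\le6\lambda(R)$ and $\sum_{j\in R}\lambda_j(\cT b)_j\le36\lambda(R)$. Also,
\[
\sum_{j\in R}\lambda_j\sum_{u\in D_j\cap L}\Delta_u=\sum_{u\in L}\Delta_ub_u\le54\Delta .
\]
Markov's inequality now gives
\begin{equation}\label{J}
\lambda(J)\ge\tfrac12\lambda(R)-54\Delta/\eta .
\end{equation}

We keep only the events in $L\cup J$, with thinning parameters
\[
t_u=1\quad(u\in L),\qquad t_j=8e^{-\lambda(D_j\cap L)}\quad(j\in J).
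\]
For $j\in J$ we have $\lambda(D_j\cap L)>27-24=3$, so $t_j<1$. For $S\subseteq L\cup J$, put
\[
f_S=\E\prod_{i\in S}(1-t_iI_i).
\]
Then $\Pr(N)\le f_S$, and $f_S$ decreases as $S$ grows.

As in Section~\ref{S:expansion}, (U1) and (U2) remain true with $\prod_{l\in S}(1-t_lI_l)$ in place of the indicator of $N_S$. For $i\in S$, bound the product over the neighbours $l$ of $i$ from below by $1-\sum_lt_lI_l$. In the resulting term with $I_iI_l$, drop the factors indexed by $D_l$. This gives the standard one-step inequality
\begin{equation}\label{step}
f_S\le f_{S\sm\{i\}}-t_ia_if_{S\sm D_i}+2\sum_{l\in(S\cap D_i)\sm\{i\}}t_it_lp_{il}\,f_{S\sm(D_i\cup D_l)} .
\end{equation}

\subsection{The induction}

For $S\subseteq L\cup J$ and $j\in J$, define
\[
\theta_j(S)=2\lambda_je^{-\lambda((D_j\cap L)\sm S)},\qquad
\Psi(S)=\lambda(S\cap L)+\sum_{j\in S\cap J}\theta_j(S)-C_0\Delta(S).
\]
Thus $j$ contributes $2\lambda_j$ when all its light neighbours are present, and less otherwise.

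\begin{lemma}\label{L:ind}
For all $S\subseteq L\cup J$, we have $f_S\le e^{-\Psi(S)}$.
\end{lemma}

\begin{proof}
We first bound the increments of $\Psi$. Put $\omega_u=\lambda_u(1+2b_u)$ for $u\in L$, and $\omega_j=2\lambda_j$ for $j\in J$. Let $\omega(U)$ be the sum of these weights over $U\cap(L\cup J)$. For $U\subseteq S$, we have $\theta_j(S)-\theta_j(S\sm U)\le2\lambda_j\lambda(D_j\cap L\cap U)$. The sum of these bounds over $j\in J$ is at most $2\sum_{u\in U\cap L}\lambda_ub_u$. Hence
\begin{equation}\label{incr}
\Psi(S)-\Psi(S\sm U)\le\omega(U).
\end{equation}
If $j\in J$ and $U\subseteq D_j$, then
\begin{equation}\label{omJ}
\omega(U)\le\lambda(U\cap L)+2(\cT b)_j+2b_j\le\lambda(U\cap L)+336 .
\end{equation}
If $i\in L$, then $\omega(D_i)\le55\lambda(D_i)\le1485$, because $b_u\le27$ for $u\in L$. By the choice of the $t_i$, it follows that
\begin{equation}\label{tB}
t_ie^{\omega(D_i)}\le B\qquad\text{for all }i\in L\cup J .
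\end{equation}

Suppose that $S$ is a minimal set with $f_S>F:=e^{-\Psi(S)}$. Clearly $S\ne\varnothing$. By minimality and \eqref{incr}, $f_{S\sm U}\le Fe^{\omega(U)}$ for every non-empty $U\subseteq S$. Now let $U\subseteq S$ be arbitrary and $i\in S\sm U$. Applying \eqref{step} to $S\sm U$ and using \eqref{tB}, we obtain
\begin{equation}\label{key}
f_{S\sm U}\le f_{S\sm(U\cup\{i\})}-t_ia_if_{S\sm(U\cup D_i)}+2B^2\Delta_i(S)e^{\omega(U)}F .
\end{equation}
If $i\in L$, then $t_i=1$, and monotonicity of $f$ turns this into
\begin{equation}\label{keyL}
f_{S\sm U}\le e^{-\lambda_i}f_{S\sm(U\cup\{i\})}+2B^2\Delta_i(S)e^{\omega(U)}F .
\end{equation}

We claim that there are $i\in S$ and $\theta\in[0,2]$ such that
\begin{equation}\label{claim}
\Psi(S)-\Psi(S\sm\{i\})=\theta-C_0\Delta_i(S),\qquad f_S\le e^{-\theta}f_{S\sm\{i\}}+2B^2\Delta_i(S)F .
\end{equation}
If $S\subseteq L$, take any $i\in S$ and $\theta=\lambda_i$, and use \eqref{keyL} with $U=\varnothing$.

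Otherwise, take $i\in S\cap J$ and $\theta=\theta_i(S)$. The equality in \eqref{claim} holds because the numbers $\theta_j(S)$ depend only on $S\cap L$. List the vertices of $S\cap D_i\cap L$ as $u_1,\dots,u_m$, and put
\[
U_s=\{i,u_1,\dots,u_s\},\qquad\Lambda_s=\lambda_{u_1}+\dots+\lambda_{u_s}\qquad(0\le s\le m).
\]
By \eqref{keyL} and \eqref{omJ}, for $1\le s\le m$,
\[
e^{-\Lambda_{s-1}}f_{S\sm U_{s-1}}\le e^{-\Lambda_s}f_{S\sm U_s}+2B^2e^{336}\Delta_{u_s}F .
\]
Since $i\in J$, we have $\sum_s\Delta_{u_s}\le\eta$. Summing over $s$ therefore gives
\[
f_{S\sm\{i\}}\le e^{-\Lambda_m}f_{S\sm U_m}+F/2\le e^{-\Lambda_m}f_{S\sm D_i}+F/2 .
\]
As $F<f_S\le f_{S\sm\{i\}}$, we conclude that $f_{S\sm D_i}\ge\frac12e^{\Lambda_m}f_{S\sm\{i\}}$. Hence, by \eqref{lam},
\[
t_ia_if_{S\sm D_i}\ge8e^{-\lambda(D_i\cap L)}\cdot\frac{\lambda_i}2\cdot\frac{e^{\Lambda_m}}2f_{S\sm\{i\}}=\theta f_{S\sm\{i\}} .
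\]
Inequality \eqref{key} with $U=\varnothing$, together with $1-\theta\le e^{-\theta}$, completes the proof of \eqref{claim}.

Finally, let $y=C_0\Delta_i(S)$. By minimality, $F<f_S\le f_{S\sm\{i\}}\le Fe^{\theta-y}$, so $0\le y<\theta\le2$. Then \eqref{claim} gives $f_S\le F(e^{-y}+y/3)$. The convex function $e^{-y}+y/3$ is at most $1$ at both ends of $[0,2]$. Thus $f_S\le F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:jan}]
We have $\theta_j(L\cup J)=2\lambda_j$. By Lemma~\ref{L:ind}, \eqref{J} and \eqref{del},
\[
-\log\Pr(N)\ge\lambda(L)+2\lambda(J)-C_0\Delta\ge\sum_{i\in[d]}\lambda_i-\Big(4+\frac{108}\eta+C_0\Big)\Delta .
\]
The remaining statements follow from \eqref{lam} and the definition of $\lambda_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:tail}]
Let $s>0$ and $t=1-e^{-s}$, so that $s-s^2/2\le t\le s$. Intersect each $A_i$ with its own independent event of probability $t$. This preserves (U1)--(U3) and replaces $\mu,\Delta$ by $t\mu,t^2\Delta$. None of the new events occurs with probability $\E e^{-sX}$. By Theorem~\ref{T:jan},
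\[
\E e^{-sX}\le\exp\big(-(1-\psi)t\mu+Ct^2\Delta\big)\le\exp\Big(-(1-\psi)s\mu+\frac{s^2}2(\mu+2C\Delta)\Big).
\]
For $a>0$, apply Markov's inequality with $s=a/(\mu+2C\Delta)$.
\end{proof}

\section{Applications in random hypergraphs}\label{S:appl}

Let $F$ be a fixed $r$-uniform hypergraph with $v_F>r$ vertices and $e_F\ge1$ edges. Let $\mathcal H_{n,r,p}$ be the binomial random $r$-uniform hypergraph. For each copy of $F$ in the complete hypergraph on $[n]$, consider the event that it is present in $\mathcal H_{n,r,p}$. Alternatively, consider the event that it is present as an induced subhypergraph. In both cases, joining copies with at least $r$ common vertices gives a dependency graph.

\begin{theorem}
For every $\eps>0$ there is $k=k(F,\eps)$ with the following property. Suppose that $p\le n^{-\eps}$, and that $n^{v_F-v_H}p^{e_F-e_H}\le n^{-\eps}$ for all $H\subseteq F$ with $r\le v_H<v_F$. Then the probability that $\mathcal H_{n,r,p}$ has no copy (respectively, no induced copy) of $F$ is
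\[
\exp\big(K_1+\dots+K_k+o(1)\big).
\]
\end{theorem}

For ordinary copies, the corresponding formula of~\cite{MNPS} assumes in addition that $np^{2e_F/v_F}=o(1)$. Induced copies are not monotone events and are outside their framework.

\begin{proof}
We have $\delta=O(n^{v_F-r}p^{e_F})=o(1)$. By Theorem~\ref{T:rel}(a),(b), it suffices to find $k$ with $\|K_{k+1}\|=o(1)$.

A monomial of $K_{k+1}$ lists $k+1$ copies of $F$, possibly with repetitions. Order them so that each copy after the first has at least $r$ vertices in common with an earlier one. The value of the monomial is at most $p^e$, where $e$ is the number of edges in the union of the copies. Sum over the copies in this order. The first contributes a factor $O(n^{v_F})$. A later copy without new vertices contributes $O(1)$. A later copy with new vertices contributes $O(n^{v_F-v_H}p^{e_F-e_H})=O(n^{-\eps})$, where $H$ is its subhypergraph induced by the old vertices.

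Hence the monomials whose union has at least $v_0$ vertices contribute $O(n^{v_F-\eps(v_0/v_F-1)})$. Choose $v_0=v_0(F,\eps)$ so that this is $o(1)$.

Any other monomial involves at most $s=v_0^{v_F}$ distinct copies. It therefore has at least $(k+1)/s$ factors $p_T$, each at most $p$. These monomials contribute $O(n^{v_0-\eps(k+1)/s})$, which is $o(1)$ when $k$ is large enough.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17 (1989) 9--25.

\bibitem{Bar} A. Barvinok. Computing the probability of intersection. arXiv:2507.10329.

\bibitem{ES} P. Erd\H os and J. Spencer. Lopsided Lov\'asz Local Lemma and Latin transversals. \emph{Discrete Appl. Math.} 30 (1991) 151--154.

\bibitem{GK} C. Gruber and H. Kunz. General properties of polymer systems. \emph{Comm. Math. Phys.} 22 (1971) 133--161.

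\bibitem{IRZZ} M. Isaev, I. Rodionov, R.-R. Zhang and M. Zhukovskii. Extremal independence in discrete random systems. arXiv:2105.04917.

\bibitem{J90} S. Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms} 1 (1990) 221--229.

\bibitem{J98} S. Janson. New versions of Suen's correlation inequality. \emph{Random Structures Algorithms} 13 (1998) 467--483.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski. An exponential bound for the probability of nonexistence of a specified subgraph in a random graph. In \emph{Random Graphs '87}, Wiley, 1990, 73--87.

\bibitem{JPPS} M. Jenssen, W. Perkins, A. Potukuchi and M. Simkin. Non-existence probabilities and lower tails in the critical regime via Belief Propagation. arXiv:2604.04652.

\bibitem{Lead} M. R. Leadbetter. On extreme values in stationary sequences. \emph{Z. Wahrsch. Verw. Gebiete} 28 (1974) 289--303.

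\bibitem{MNPS} F. Mousset, A. Noever, K. Panagiotou and W. Samotij. On the probability of nonexistence in binomial subsets. \emph{Ann. Probab.} 48 (2020) 493--525.

\bibitem{Pen} O. Penrose. The remainder in Mayer's fugacity series. \emph{J. Math. Phys.} 4 (1963) 1488--1494.

\bibitem{RW} O. Riordan and L. Warnke. The Janson inequalities for general up-sets. \emph{Random Structures Algorithms} 46 (2015) 391--395.

\bibitem{SS} A. D. Scott and A. D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.} 118 (2005) 1151--1261.

\bibitem{SW} D. Stark and N. Wormald. The probability of non-existence of a subgraph in a moderately sparse random graph. \emph{Combin. Probab. Comput.} 27 (2018) 672--715.

\bibitem{Suen} W.-C. S. Suen. A correlation inequality and a Poisson limit theorem for nonoverlapping balanced subgraphs of a random graph. \emph{Random Structures Algorithms} 1 (1990) 231--242.

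\bibitem{Zhang} R.-R. Zhang. Asymptotic linearity of binomial random hypergraphs via cluster expansion under graph-dependence. arXiv:2205.10701.

\bibitem{thesis} R.-R. Zhang. \emph{The probability of non-existence of small substructures via clusters and cumulants}. Thesis, Monash University, 2023.

\end{thebibliography}

\end{document}
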